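# An essential Lumer–Phillips theorem and the sharp form of the Arendt–Chalendar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Chalendar proved that the semigroup of an essentially positive-coercive form satisfies $\|S(t)\|_e\le Me^{-\delta t}$ for some $M,\delta>0$, where $\|\cdot\|_e$ is the essential norm. We obtain $M=1$ and the optimal $\delta$ under a strictly weaker hypothesis, which is also necessary. The characterization extends to all quasi-contractive $C_0$-semigroups on Hilbert space, without holomorphy. For these we also prove a lifting theorem: $\|S(t)\|_e\le e^{-\delta t}$ for all $t$ if and only if $S$ agrees modulo compact operators with a $C_0$-semigroup of norm at most $e^{-\delta t}$.

## 1. Introduction

Throughout, $H$ is an infinite-dimensional complex Hilbert space, not necessarily separable, and $-A$ generates a $C_0$-semigroup $S$ on $H$. We write $X[x]=\langle Xx,x\rangle$. The distance of a bounded operator $X$ to the compact operators is
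$$\|X\|_e=\sup\{\limsup_n\|Xx_n\|:\ \|x_n\|\le1,\ x_n\rightharpoonup0\}.$$
The semigroup is *quasi-contractive* if $\|S(t)\|\le e^{wt}$ for some $w$.

A *compact change of scalar product* is a scalar product $\langle Qx,y\rangle$ with $Q$ positive and invertible and $Q-I$ compact. The new operator norm is $\|X\|_Q=\|Q^{1/2}XQ^{-1/2}\|$, so such a change preserves essential norms.

### Known results

Let $V$ be a Hilbert space densely and continuously embedded in $H$. Let $a$ be a continuous sesquilinear form on $V$, and write $a[u]=a(u,u)$. The form is *elliptic* if $\operatorname{Re}a[u]+w\|u\|^2\ge\alpha\|u\|_V^2$ for some $w\in\mathbb R$ and $\alpha>0$. It is *essentially positive-coercive* if
$$u_n\rightharpoonup0\text{ in }V,\quad \limsup\operatorname{Re}a[u_n]\le0\quad\Longrightarrow\quad\|u_n\|_V\to0.$$

The main theorem of Arendt and Chalendar [AC, Theorem 1.2 and Proposition 6.1] says that an essentially positive-coercive form is elliptic and that its semigroup is *asymptotically compact*: $\|S(t)\|_e\le Me^{-\delta t}$ for some $M,\delta>0$. See also [AG, Theorem 5.4]. Conversely, every asymptotically compact semigroup of an elliptic form arises in this way after passing to some equivalent scalar product [AC, Theorem 6.12].

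With $\inf\emptyset=+\infty$, put
$$\lambda(a)=\inf\{\liminf\operatorname{Re}a[u_n]:\ u_n\in V,\ \|u_n\|=1,\ u_n\rightharpoonup0\text{ in }H\}.$$
This is the left edge of the essential numerical range, studied for unbounded operators and forms in [BMT]. Essential positive coercivity means exactly that $a$ is elliptic and $\lambda(a)>0$ (Lemma 6.1).

For *bounded* $A$, the theory of numerical ranges in the Calkin algebra [SW, FSW] shows that $\|S(t)\|_e\le e^{-\delta t}$ for all $t$ if and only if $\delta\le\lambda(a)$. For unbounded $A$, sufficiency is an energy estimate, related to the trace-number bounds discussed in [An]. We shall see that necessity fails.

Loring and Shulman [LS, Theorem 1] proved that finitely many commuting operators, with spectral radii $<1$ and essential norms $\le1$, become contractions after one compact change of scalar product. For a semigroup, this controls finitely many times $t$. A different lifting problem, for normal semigroups in the Calkin algebra, is studied in [Ko].

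### New results

For an elliptic form $a$ with associated operator $A$, define
$$\kappa(a)=\inf\{\liminf\operatorname{Re}a[u_n]:\ u_n\in D(A),\ \|u_n\|=1,\ u_n\rightharpoonup0,\ \sup\|Au_n\|<\infty\}.\tag{1.1}$$
Clearly $\kappa(a)\ge\lambda(a)$.

**Theorem A.** *Let $a$ be a continuous elliptic form with operator $A$ and semigroup $S$.*

1. *For $\delta\in\mathbb R$, one has $\|S(t)\|_e\le e^{-\delta t}$ for all $t\ge0$ if and only if $\delta\le\kappa(a)$.*
2. *For $t>0$, one has $\|S(t)\|_e=\sup\limsup_n\|S(t)u_n\|$. The supremum is over the sequences in (1.1), with $\sup\emptyset=0$.*
3. *If $m>0$ and $|\operatorname{Im}a[u]|\le m(\operatorname{Re}a[u]+w\|u\|^2)$ on $V$, then*
$$\kappa(a)+w\le(1+m^2)(\lambda(a)+w).$$
*The constant is optimal for every $m$. There are forms with $\lambda(a)<0<\kappa(a)$.*
4. *One has $\kappa(a)=\sup\lambda(\tilde a)$, where $\tilde a$ runs over the continuous elliptic forms associated with $A$ after a compact change of scalar product. The form domain may change, and $\lambda(\tilde a)$ is computed in the new scalar product.*

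Thus the conclusion of [AC] holds with $M=1$ under the strictly weaker hypothesis that $a$ is elliptic and $\kappa(a)>0$. By (4), the bound $\|S(t)\|_e\le e^{-\delta t}$ holds for some $\delta>0$ exactly when $A$ comes from an essentially positive-coercive form after a *compact* change of scalar product.

To treat non-holomorphic semigroups we must allow oscillation in time.

**Definition.** A *packet* for $A$ is a weakly null sequence of unit vectors $u_n\in D(A)$ such that $\sup_n\|(A-i\tau_n)u_n\|<\infty$ for some real numbers $\tau_n$. Put
$$\kappa(A)=\inf_{\text{packets}}\liminf_n\operatorname{Re}\langle Au_n,u_n\rangle,\qquad N(t)=\sup_{\text{packets}}\limsup_n\|S(t)u_n\|.$$
If there are no packets, then $\kappa(A)=+\infty$ and $N=0$.

**Theorem B (essential Lumer–Phillips theorem).** *Let $S$ be quasi-contractive and let $\delta\in\mathbb R$. The following are equivalent.*

- **(a)** *$\|S(t)\|_e\le e^{-\delta t}$ for all $t\ge0$.*
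- **(b)** *$\kappa(A)\ge\delta$.*
- **(c)** *For every $\varepsilon\in(0,1)$ there are compact selfadjoint operators $K,F$ with $\|K\|<\varepsilon$ such that $Q=I+K$ satisfies*
$$\operatorname{Re}\langle QAx,x\rangle+F[x]\ge\delta\,Q[x]\qquad(x\in D(A)).$$
- **(d)** *There is a $C_0$-semigroup $\widetilde S$ on $H$ such that $\|\widetilde S(t)\|\le e^{-\delta t}$ and $S(t)-\widetilde S(t)$ is compact for all $t\ge0$.*

*If these hold and the growth bound of $S$ is less than $-\delta$, then one compact change of scalar product gives $\|S(t)\|_Q\le e^{-\delta t}$ for all $t\ge0$.*

The last assertion is a continuous-parameter version of the Loring–Shulman theorem. The equivalence (a)⇔(b) is a special case of the next result.

**Theorem C.** *Let $S$ be any $C_0$-semigroup on $H$. Put $M(h)=\sup_{0<s<h}\|S(s)\|_e$ and $M_0=\lim_{h\downarrow0}M(h)$.*

1. *For $t\ge0$ and $h>0$,*
$$N(t)\le\|S(t)\|_e,\qquad\|S(t+h)\|_e\le M(h)^2N(t).$$
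*If $M_0\le1$, then $N(t)=\lim_{h\downarrow0}\|S(t+h)\|_e$.*
2. *For real $\delta\le\kappa(A)$ and $t>0$, one has $\|S(t)\|_e\le M_0^2e^{-\delta t}$.*
3. *One has $\|S(t)\|_e\le e^{-\delta t}$ for all $t\ge0$ if and only if $M_0\le1$ and $\delta\le\kappa(A)$.*

The frequencies $\tau_n$ cannot be omitted: $A=\operatorname{diag}(in)$ on $\ell^2$ has no packets with $\tau_n=0$, yet $S$ is unitary. Nor can one always take $K=0$ in (c), as Section 7 shows.

Section 2 proves Theorem C. The main difficulty is (a)⇒(c). Section 3 constructs a suitable $Q$ close to $I$ in norm, and Section 4 provides the tool for making $Q-I$ compact.

## 2. Proof of Theorem C

**Lemma 2.1.** *For $t\ge0$ and $\varepsilon>0$ there are a finite-rank orthogonal projection $P$ and $C>0$ such that, for all $y\in D(A)$ and $\tau\in\mathbb R$,*
$$\|S(t)y\|^2\le(N(t)^2+\varepsilon)\|y\|^2+\varepsilon\|(A-i\tau)y\|^2+C\|Py\|^2.$$

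*Proof.* Suppose not. Choose inductively unit vectors $y_n$ and reals $\tau_n$ violating the inequality with $C=n$ and with $P=P_n$, the projection onto $\operatorname{span}\{y_1,\dots,y_{n-1}\}$. Then
$$\varepsilon\|(A-i\tau_n)y_n\|^2+n\|P_ny_n\|^2\le\|S(t)\|^2.$$
In particular $\langle y_n,y_k\rangle\to0$ for each $k$, so $y_n\rightharpoonup0$. Thus $(y_n)$ is a packet with $\|S(t)y_n\|^2>N(t)^2+\varepsilon$, a contradiction. ∎

**Proof of (1).** The first inequality is clear. For the second we use a time cutoff and Plancherel's theorem, as in proofs of the Gearhart–Prüss theorem such as [HS].

Take a real $\varphi\in C_c^\infty(0,h)$ with $\int\varphi^2=1$. For $x\in H$, the vector $y(\tau)=\int e^{i\tau s}\varphi(s)S(s)x\,ds$ lies in $D(A)$, and
$$(A-i\tau)y(\tau)=\int e^{i\tau s}\varphi'(s)S(s)x\,ds.$$
Apply Lemma 2.1 to $y(\tau)$ and integrate over $\tau$. Plancherel's theorem gives
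$$\int\varphi^2\|S(t+s)x\|^2ds\le\int\big((N(t)^2+\varepsilon)\varphi^2+\varepsilon\varphi'^2\big)\|S(s)x\|^2ds+C\int\varphi^2\|PS(s)x\|^2ds.$$

Let $\|x_n\|\le1$, $x_n\rightharpoonup0$ and $\|S(t+h)x_n\|\to\ell$. Insert $x=x_n$, use the reverse Fatou lemma, and then let $\varepsilon\to0$. This yields
$$\limsup_n\int\varphi^2\|S(t+s)x_n\|^2ds\le N(t)^2M(h)^2.$$
For $0<s<h$ we have $S(t+h)x_n=S(h-s)S(t+s)x_n$ and $S(t+s)x_n\rightharpoonup0$. Hence $\ell\le M(h)\liminf_n\|S(t+s)x_n\|$. Fatou's lemma now gives $\ell^2\le M(h)^4N(t)^2$, as required.

Every packet satisfies $\|e^{i\tau_nh}S(h)u_n-u_n\|=O(h)$ uniformly in $n$. Therefore
$$N(t)\le\liminf_{h\downarrow0}N(t+h)\le\liminf_{h\downarrow0}\|S(t+h)\|_e.$$
When $M_0\le1$, this and the upper bound give the limit formula.

**Proof of (2).** Let $(u_n)$ be a packet and put $f_n(t)=\|S(t)u_n\|^2$. The derivatives
$$f_n'(t)=-2\operatorname{Re}\langle AS(t)u_n,S(t)u_n\rangle=-2\operatorname{Re}\langle S(t)(A-i\tau_n)u_n,S(t)u_n\rangle$$
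are uniformly bounded on compact intervals.

For fixed $t$ we claim that $\limsup_n(f_n'(t)+2\delta f_n(t))\le0$. Along a subsequence on which $f_n(t)\to0$, the expression tends to $0$. Along a subsequence on which $f_n(t)$ is bounded away from $0$, the normalized vectors $S(t)u_n/\|S(t)u_n\|$ form a packet, and we use $\delta\le\kappa(A)$. This proves the claim.

Integrating $(e^{2\delta t}f_n)'$ and using the reverse Fatou lemma gives $N(t)\le e^{-\delta t}$. By (1), $\|S(t)\|_e\le M(h)^2e^{-\delta(t-h)}$ for $0<h<t$. Let $h\downarrow0$.

**Proof of (3).** Sufficiency follows from (2), and $M_0\le1$ is clearly necessary. After replacing $A$ by $A-\delta$, it remains to show that $\|S(t)\|_e\le1$ for all $t$ implies $\kappa(A)\ge0$.

Let $(u_n)$ be a packet. Put $L=\sup\|(A-i\tau_n)u_n\|$ and $\ell=\liminf\operatorname{Re}\langle Au_n,u_n\rangle$. Pass to a subsequence along which $\ell$ is a limit, $(A-i\tau_n)u_n\rightharpoonup g$, and either $(\tau_n)$ is bounded or $|\tau_n|\to\infty$.

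For $\mu>0$ put $g_n=(\mu+A-i\tau_n)u_n$. Then $g_n\rightharpoonup g$ and
$$u_n=e^{-\mu+i\tau_n}S(1)u_n+\int_0^1e^{(-\mu+i\tau_n)s}S(s)g_n\,ds.$$
Replacing $g_n$ by $g_n-g$ changes the integral by $o(1)$. Indeed, if $(\tau_n)$ is bounded, then $g=0$ because the graph of $A$ is weakly closed. Otherwise the Riemann–Lebesgue lemma applies.

Since $g_n-g\rightharpoonup0$ and $\limsup\|g_n-g\|\le\limsup\|g_n\|$, we obtain
$$1\le e^{-\mu}+\frac{1-e^{-\mu}}{\mu}\limsup\|g_n\|.$$
Thus $\mu^2\le\limsup\|g_n\|^2\le\mu^2+2\mu\ell+L^2$. Letting $\mu\to\infty$ gives $\ell\ge0$. ∎

## 3. A renorming close to the identity

The next proposition turns a bound at one time into an infinitesimal bound. For qualitative similarity results of this kind, see Oliva-Maza and Tomilov [OT]. What we need is that $Q\to I$ in norm as $\gamma h\to0$.

**Proposition 3.1.** *Let $-B$ generate a contraction semigroup $T$. Let $\gamma,h>0$, and put $r=e^{-\gamma h}$ and $s=\sqrt{1-r^2}$. If $\|T(h)\|_e\le r$, then there are a selfadjoint $Q$ and a compact $F\ge0$ such that*
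$$r^2(1-s)I\le Q\le(1+s)I,\qquad 2\operatorname{Re}\langle QBx,x\rangle\ge2\gamma Q[x]-F[x]\quad(x\in D(B)).$$

*Proof.* By the Sz.-Nagy dilation theorem [NF, Theorem I.8.1], there is a unitary group $U$ on a Hilbert space $\widehat H\supset H$ with $T(t)=P_HU(t)|_H$ for $t\ge0$. Put $\pi_t=P_HU(t):\widehat H\to H$. Then $\pi_t^*$ is an isometry, $P_t=\pi_t^*\pi_t$ is an orthogonal projection, and
$$\pi_t\pi_{t'}^*=T(t-t')\qquad(t'\le t).\tag{3.1}$$

*Step 1: a metric on $\widehat H$.* We use the standard algebra of two projections (see [ASS]). The operators $Z=P_h-P_0$ and $E=P_h+P_0-I$ anticommute. Hence $|Z|$ commutes with $P_0$ and $P_h$, and $J=\operatorname{sgn}Z$ anticommutes with $E$. Here $\operatorname{sgn}0=0$.

Since $2P_h=I+E+Z$ and $2P_0=I+E-Z$, we get
$$JP_h+P_hJ=J+|Z|,\qquad JP_0+P_0J=J-|Z|.$$
Therefore $P_hJP_h=P_h|Z|P_h$ and $P_0JP_0=-P_0|Z|P_0$. Also $P_0Z^2P_0=P_0-P_0P_hP_0$, and likewise with $0$ and $h$ exchanged. By (3.1),
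$$\pi_0J\pi_0^*=-\Delta,\qquad\pi_hJ\pi_h^*=\Delta_*,\tag{3.2}$$
where $\Delta=(I-T(h)^*T(h))^{1/2}$ and $\Delta_*=(I-T(h)T(h)^*)^{1/2}$.

Both operators have essential spectrum in $[s,1]$. So $\Delta\ge sI-K_1$ and $\Delta_*\ge sI-K_2$ for some compact $K_1,K_2\ge0$.

Set $G=I+sJ$. Since $\sigma(J)\subset\{-1,0,1\}$,
$$(1-s)I\le G\le(1+s)I,\qquad G^{-1}\le r^{-2}(I-sJ).$$

*Step 2: time-dependent norms on $H$.* For $0\le t\le h$, let $\mathcal N_t$ be the closed span of the spaces $\pi_{t'}^*H$ with $0\le t'\le t$. Define
$$q_t(x)=\inf\{G[z]:\ z\in\mathcal N_t,\ \pi_tz=x\}.$$
This is the square of a Hilbert quotient norm, and
$$(1-s)\|x\|^2\le q_t(x)\le(1+s)\|x\|^2.$$
For $t'\le t$ we have $\mathcal N_{t'}\subset\mathcal N_t$, and (3.1) shows that $\pi_t=T(t-t')\pi_{t'}$ on $\mathcal N_{t'}$. Hence
$$q_t(T(t-t')x)\le q_{t'}(x).\tag{3.3}$$

At $t=0$, (3.2) gives
$$q_0(x)=\|x\|^2-s\Delta[x]\le r^2\|x\|^2+sK_1[x].$$
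At $t=h$, let $\pi_hz=x$ and put $y=\pi_h^*x$. Then
$$G[z]\ge2\operatorname{Re}\langle z,y\rangle-G^{-1}[y]\ge2\|x\|^2-r^{-2}\big(\|x\|^2-s\Delta_*[x]\big)\ge\|x\|^2-sr^{-2}K_2[x].$$
With $K_0=s(K_1+K_2)$, we conclude that
$$q_0(x)\le r^2q_h(x)+K_0[x].\tag{3.4}$$

*Step 3: averaging.* By (3.3), for $t'\le t$,
$$q_t(x)^{1/2}\le q_{t'}(x)^{1/2}+\sqrt2\,\|x-T(t-t')x\|.$$
So $t\mapsto q_t(x)$ is upper semicontinuous from the right. Its strict sublevel sets in $[0,h)$ are unions of nondegenerate intervals, so it is Borel measurable.

Put $p_t=e^{-2\gamma t}q_t$ and $W(t)=e^{\gamma t}T(t)$, and define $Q$ by
$$Q[x]=\frac1h\int_0^hp_t(x)\,dt.$$
The stated bounds on $Q$ hold. Inequalities (3.3) and (3.4) become
$$p_t(W(t-t')x)\le p_{t'}(x),\qquad p_0(x)\le p_h(x)+K_0[x].$$

Let $0<\tau<h$. For $\tau\le t\le h$ we have $p_t(W(\tau)x)\le p_{t-\tau}(x)$. For $0\le t<\tau$ we have
$$p_t(W(\tau)x)\le p_0(W(\tau-t)x)\le p_{h-\tau+t}(x)+K_0[W(\tau-t)x].$$
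Integration over $t$ gives
$$Q[W(\tau)x]\le Q[x]+\frac1h\int_0^\tau K_0[W(t)x]\,dt.$$
For $x\in D(B)$, differentiate at $\tau=0$. This proves the proposition with $F=K_0/h$. ∎

## 4. From small corrections to compact corrections

In this section $-B$ generates a semigroup $T$ with $\|T(t)\|\le e^{-t}$. Let $\mathcal B$ and $\mathcal K$ be the real Banach spaces of bounded and of compact selfadjoint operators. Consider the closed convex cone
$$\mathcal C=\{R\in\mathcal B:\ \operatorname{Re}\langle RBx,x\rangle\ge0\text{ for all }x\in D(B)\}.$$

For $Y\in\mathcal B$ put $\Pi(Y)=\int_0^\infty T(t)^*YT(t)\,dt$, a strong integral. Differentiating and integrating along orbits shows that $R=\Pi(Y)$ is the unique element of $\mathcal B$ satisfying
$$2\operatorname{Re}\langle RBx,x\rangle=Y[x]\qquad(x\in D(B)).\tag{4.1}$$
We have $\|\Pi(Y)\|\le\|Y\|/2$, and $\Pi(Y)\in\mathcal C$ if $Y\ge0$. If $Y$ is compact, the integrand is compact and norm-continuous, so $\Pi(Y)$ is compact.

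By trace duality, every $\psi\in\mathcal B^*$ decomposes as $\psi=\psi_n+\psi_s$. Here $\psi_n(X)=\operatorname{tr}(\rho X)$ for a selfadjoint trace-class operator $\rho$, the functional $\psi_s$ vanishes on $\mathcal K$, and $\|\psi_n\|=\|\psi|_{\mathcal K}\|$.

**Lemma 4.1.** *If $\psi\ge0$ on $\mathcal C$, then $\psi_n\ge0$ and $\psi_s\ge0$ on $\mathcal C$.*

*Proof. Step 1: the elements $\Pi(Y)$ with $Y\ge0$.* The functional $\psi_n\circ\Pi$ is represented by the trace-class operator $\int_0^\infty T(t)\rho T(t)^*dt$. It is therefore strongly continuous on bounded sets.

Let $P$ run through the net of finite-rank orthogonal projections. Since $\Pi(PYP)\in\mathcal C\cap\mathcal K$,
$$\psi_n(\Pi(Y))=\lim_P\psi(\Pi(PYP))\ge0.$$
The operator $X_P=\Pi((I-P)Y(I-P))$ lies in $\mathcal C$ and differs from $\Pi(Y)$ by a compact operator. Hence
$$\psi_s(\Pi(Y))=\psi_s(X_P)\ge-\psi_n(X_P)\to0.$$

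*Step 2: splitting a general $R\in\mathcal C$.* Let $d(x)=2\operatorname{Re}\langle RBx,x\rangle$. This is a nonnegative quadratic form on $D(B)$, continuous in the graph norm. For $\mu>0$ put
$$J_\mu=\mu(\mu+B)^{-1},\qquad R_\mu=J_\mu^*RJ_\mu,\qquad R_\mu'=(I-J_\mu)^*R(I-J_\mu).$$

For $x\in D(B)$ we have $2\operatorname{Re}\langle R_\mu Bx,x\rangle=d(J_\mu x)$, and the right side is a bounded nonnegative form on $H$. By (4.1) and Step 1,
$$\psi_n(R_\mu)\ge0,\qquad\psi_s(R_\mu)\ge0.$$
As $\mu\to\infty$, $R_\mu\to R$ boundedly in the weak operator topology. Hence $\psi_n(R)\ge0$.

Similarly, $2\operatorname{Re}\langle R_\mu'Bx,x\rangle=d(x-J_\mu x)\ge0$, so $R_\mu'\in\mathcal C$. Since $R_\mu'\to0$ boundedly in the weak operator topology,
$$\psi_s(R_\mu')\ge-\psi_n(R_\mu')\to0.\tag{4.2}$$

*Step 3: the cross term.* Let $E_\mu=R-R_\mu-R_\mu'$. Since $I-J_\mu=B(\mu+B)^{-1}$,
$$E_\mu[x]=2\operatorname{Re}\langle R(I-J_\mu)x,J_\mu x\rangle=\mu\,d((\mu+B)^{-1}x)\ge0.$$

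For $x\in D(B)$ put $g(t)=d(T(t)x)^{1/2}$, so that $\int_0^\infty g^2=R[x]$. The integral $(\mu+B)^{-1}x=\int_0^\infty e^{-\mu t}T(t)x\,dt$ converges in the graph norm, and $d^{1/2}$ is a seminorm. Thus
$$d((\mu+B)^{-1}x)^{1/2}\le\int_0^\infty e^{-\mu t}g(t)\,dt.$$
Hilbert's integral inequality gives
$$\int_0^\infty E_\mu[x]\frac{d\mu}\mu\le\int_0^\infty\!\!\int_0^\infty\frac{g(t)g(t')}{t+t'}\,dt\,dt'\le\pi R[x].$$
By positivity and the density of $D(B)$, for all $\Lambda,\ell>0$,
$$\Big\|\frac1\ell\int_\Lambda^{\Lambda e^\ell}E_\mu\frac{d\mu}\mu\Big\|\le\frac{\pi\|R\|}\ell.$$

Average the identity $R=R_\mu+R_\mu'+E_\mu$ in the same way. All terms are norm-continuous in $\mu$, so $\psi_s$ commutes with the integral. We obtain
$$\psi_s(R)\ge-\sup_{\mu\ge\Lambda}|\psi_n(R_\mu')|-\frac{\pi\|\psi_s\|\|R\|}\ell.$$
Let $\Lambda,\ell\to\infty$ and use (4.2). ∎

The next argument is modelled on the proximinality of M-ideals (see [HWW, Chapter II]).

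**Proposition 4.2.** *Let $X$ belong to the norm closure of $\mathcal C+\mathcal K$, and suppose $\operatorname{dist}(X,\mathcal C)<\eta$. Then $X+K\in\mathcal C$ for some $K\in\mathcal K$ with $\|K\|\le2\eta$.*

*Proof.* Let $\mathcal K_\eta$ be the closed ball of radius $\eta$ in $\mathcal K$. We claim that $X\in\overline{\mathcal C+\mathcal K_\eta}$.

Otherwise, the Hahn–Banach theorem gives $\psi\in\mathcal B^*$ with $\psi(X)<\inf\psi(\mathcal C+\mathcal K_\eta)$. Since $\mathcal C$ is a cone, $\psi\ge0$ on $\mathcal C$, and the infimum equals $-\eta\|\psi_n\|$. Now apply Lemma 4.1. The distance assumption gives $\psi_n(X)\ge-\eta\|\psi_n\|$, and $X\in\overline{\mathcal C+\mathcal K}$ gives $\psi_s(X)\ge0$. Adding these yields a contradiction.

So there is $K_1\in\mathcal K_\eta$ with $\operatorname{dist}(X+K_1,\mathcal C)<\eta/2$. Since $X+K_1\in\overline{\mathcal C+\mathcal K}$, we may iterate. This gives $K_j\in\mathcal K$ with
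$$\|K_j\|\le2^{1-j}\eta,\qquad\operatorname{dist}(X+K_1+\dots+K_j,\mathcal C)<2^{-j}\eta.$$
Take $K=\sum_jK_j$. ∎

## 5. Proof of Theorem B

Quasi-contractivity gives $M_0\le1$, so (a)⇔(b) is Theorem C(3). The implication (d)⇒(a) is immediate.

**(a)⇒(c).** Choose $w$ so large that $\gamma=\delta+w>0$ and $T(t)=e^{-wt}S(t)$ satisfies $\|T(t)\|\le e^{-t}$. Put $B=A+w$ and use the notation of Section 4.

For every $h>0$ we have $\|T(h)\|_e\le e^{-\gamma h}$. Proposition 3.1 gives $Q_h$ and a compact $F_h$, with $\|Q_h-I\|\to0$ as $h\downarrow0$. By (4.1), its conclusion reads
$$Q_h-2\gamma\Pi(Q_h)+\Pi(F_h)\in\mathcal C.$$
Therefore $X_h=I-2\gamma\Pi(I)+\Pi(F_h)$ satisfies
$$\operatorname{dist}(X_h,\mathcal C)\le(1+\gamma)\|Q_h-I\|\to0.$$
The operators $X_h$ differ from one another by compact operators. Hence every $X_h$ lies in $\overline{\mathcal C+\mathcal K}$.

For small $h$, Proposition 4.2 gives $K\in\mathcal K$ with $\|K\|<\varepsilon$ and $X_h+K\in\mathcal C$. With $Q=I+K$, this means
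$$2\operatorname{Re}\langle QBx,x\rangle\ge2\gamma\|x\|^2-F_h[x]=2\gamma Q[x]-(2\gamma K+F_h)[x].$$
This is (c) with $F=\gamma K+F_h/2$.

**(c)⇒(d).** Let $A_1=A+Q^{-1}F$. By bounded perturbation, $-A_1$ generates a $C_0$-semigroup $S_1$, and (c) gives $\|S_1(t)\|_Q\le e^{-\delta t}$. In Duhamel's formula
$$S(t)-S_1(t)=\int_0^tS(t-s)Q^{-1}FS_1(s)\,ds,$$
the integrand is compact and norm-continuous, so the difference is compact. Since $Q^{\pm1/2}-I$ are compact, $\widetilde S(t)=Q^{1/2}S_1(t)Q^{-1/2}$ satisfies (d).

**The last assertion.** Suppose $e^{\delta t}S(t)$ is exponentially stable. Take $Q,F$ from (c), let $F_+$ be the positive part of $F$, and set
$$Q'=Q+2\int_0^\infty e^{2\delta t}S(t)^*F_+S(t)\,dt.$$
Then $Q'\ge Q$ and $Q'-I$ is compact. For $x\in D(A)$,
$$\operatorname{Re}\langle Q'(A-\delta)x,x\rangle\ge-F[x]+F_+[x]\ge0.$$
Hence $\|S(t)\|_{Q'}\le e^{-\delta t}$. ∎

## 6. Forms: proof of Theorem A

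**Lemma 6.1.** *A continuous form $a$ is essentially positive-coercive if and only if it is elliptic and $\lambda(a)>0$.*

*Proof.* Suppose $a$ is essentially positive-coercive. It is elliptic by [AC, Proposition 6.1]. If $\lambda(a)\le0$, choose inductively $u_n\in V$ with $\|u_n\|=1$, $\operatorname{Re}a[u_n]<1/n$ and $|\langle u_n,u_k\rangle|<1/n$ for $k<n$. This sequence is weakly null in $H$ and bounded in $V$, hence weakly null in $V$. This contradicts essential positive coercivity.

Conversely, let $u_n\rightharpoonup0$ in $V$ with $\limsup\operatorname{Re}a[u_n]\le0$. Then $\lambda(a)>0$ forces $\|u_n\|\to0$, and ellipticity gives $\|u_n\|_V\to0$. ∎

**Proof of (1) and (2).** For a packet, $\operatorname{Re}a[u_n]=\operatorname{Re}\langle(A-i\tau_n)u_n,u_n\rangle$ is bounded. By ellipticity, $(u_n)$ is bounded in $V$, so $a[u_n]$ is bounded. It follows that $\tau_n$, and then $Au_n$, are bounded.

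Thus the packets are exactly the sequences in (1.1), and $\kappa(A)=\kappa(a)$. The semigroup of an elliptic form is quasi-contractive and holomorphic, hence norm-continuous for $t>0$. Both statements now follow from Theorem C.

**Proof of the inequality in (3).** Let $b=a+w\langle\cdot,\cdot\rangle$. On the Hilbert space obtained from $(V,\operatorname{Re}b)$ by taking the quotient and completing, $b$ is represented by $I+iY$ with $Y$ selfadjoint and $\|Y\|\le m$. Therefore
$$|b(v,u)|^2\le(1+m^2)\operatorname{Re}b[v]\operatorname{Re}b[u].$$

Let $u_n\in V$ be unit vectors of $H$, weakly null in $H$, with $\operatorname{Re}b[u_n]\to\ell<\infty$. For $\mu>0$ put $v_n=\mu(\mu+A+w)^{-1}u_n$. Then $b(v_n,u_n-v_n)=\mu\|u_n-v_n\|^2$, so
$$L_n:=\operatorname{Re}b[v_n]+\mu\|u_n-v_n\|^2=\operatorname{Re}b(v_n,u_n)\le\big((1+m^2)L_n\operatorname{Re}b[u_n]\big)^{1/2}.$$
Thus $\limsup L_n\le(1+m^2)\ell$.

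For fixed large $\mu$, the vectors $v_n/\|v_n\|$ are admissible in (1.1), and we obtain
$$(\kappa(a)+w)\Big(1-\sqrt{(1+m^2)\ell/\mu}\Big)^2\le(1+m^2)\ell.$$
Let $\mu\to\infty$ and take the infimum over $\ell$. The remaining claims of (3) are proved in Section 7.

**Proof of (4).** Compact changes of scalar product preserve essential norms. So (1) gives $\lambda(\tilde a)\le\kappa(\tilde a)=\kappa(a)$.

Conversely, take reals $\delta<\delta_1\le\kappa(a)$. Let $Q,F$ be given by Theorem B(c) for $\delta_1$, and put $A_1=A+Q^{-1}F$. This operator is associated with an elliptic form in the original scalar product. So for large $w>-\delta_1$ there is $\theta>0$ such that $T(z)=e^{-z(A_1+w)}$ is holomorphic and contractive on an open sector containing $\{z\ne0:|\arg z|\le\theta\}$. Moreover, $\|T(t)\|_Q\le e^{-(\delta_1+w)t}$ for $t\ge0$.

We use Stein's interpolation argument. For $t>0$ and $\phi\in\{0,\pm\theta\}$, the function
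$$\zeta\mapsto Q^{\zeta/2}\,T(te^{i\phi(1-\zeta)})\,Q^{-\zeta/2}$$
is bounded and holomorphic on $0\le\operatorname{Re}\zeta\le1$. On $\operatorname{Re}\zeta=1$, the number $te^{i\phi(1-\zeta)}$ is positive. For $0<\sigma<1$, the three lines theorem gives
$$\|T(te^{\pm i(1-\sigma)\theta})\|_{Q^\sigma}\le1,\qquad\|T(t)\|_{Q^\sigma}\le e^{-\sigma(\delta_1+w)t}.$$

Choose $\sigma<1$ with $\sigma(\delta_1+w)-w\ge\delta$. Then $[x,y]=\langle Q^\sigma x,y\rangle$ is a compact change of scalar product. In this scalar product $A_1$ is m-sectorial, and $\operatorname{Re}[A_1x,x]\ge\delta[x,x]$.

By [Ka, Theorems VI.2.1 and VI.2.7], an m-sectorial operator is associated with a closed sectorial form for which its domain is a core. Hence $A_1$ is associated with a continuous elliptic form $a_1$ satisfying $\operatorname{Re}a_1[u]\ge\delta[u,u]$. The form
$$\tilde a(u,v)=a_1(u,v)-[Q^{-1}Fu,v]$$
is continuous, elliptic and associated with $A$. Since $F$ is compact, $\lambda(\tilde a)\ge\delta$. ∎

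## 7. An example beyond essential positive coercivity

Let $H=L^2(\mathbb R)$, $V=H^1(\mathbb R)$, $c>0$, $\nu\in\mathbb R$, and $\beta(x)=c\operatorname{sgn}\sin(x^2)$. Define
$$a(u,v)=\int_{\mathbb R}\Big(u'\overline{v'}-i\beta\,(u\overline v)'+\nu u\overline v\Big)dx.$$
Formally, $A=-d^2/dx^2+i\beta'+\nu$ is a Schrödinger operator with imaginary point interactions of alternating sign.

**Proposition 7.1.** *The form $a$ is continuous and elliptic, $\lambda(a)=\nu$, and $\kappa(a)=\nu+c^2$.*

*Proof.* Continuity is clear. We have $\operatorname{Re}a[u]=\|u'\|^2+\nu\|u\|^2$, which gives ellipticity and $\lambda(a)\ge\nu$. Spreading dilates of a fixed test function give $\lambda(a)=\nu$.

Next, $|\operatorname{Im}a[u]|\le c(\|u'\|^2+\|u\|^2)$. The inequality in Theorem A(3), with $m=c$ and $w=1-\nu$, gives $\kappa(a)\le\nu+c^2$.

For the reverse inequality, let $(u_n)$ be as in (1.1). It is bounded in $H^1$ and tends to $0$ in $L^2_{\rm loc}$. Put $p_n=u_n'-i\beta u_n$. The definition of $A$ gives
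$$p_n'=\nu u_n-i\beta u_n'-Au_n,$$
so $(p_n)$ is bounded in $H^1$. Thus $g_n=u_n\overline{p_n}$ is bounded in $W^{1,1}(\mathbb R)$ and tends to $0$ in $L^1_{\rm loc}$.

Integration by parts gives
$$\Big|\int_R^\infty\beta g_n\Big|\le\|g_n'\|_{L^1}\sup_{x\ge R}\Big|\int_R^x\beta\Big|.$$
The supremum tends to $0$ as $R\to\infty$, because $\beta$ alternates in sign on intervals whose lengths decrease to $0$. The same holds on the negative half-line. Hence $\int\beta g_n\to0$, and
$$\|u_n'\|^2=\|p_n\|^2+c^2+2\operatorname{Re}\int i\beta g_n\ge c^2-o(1).$$
So $\kappa(a)\ge\nu+c^2$. ∎

Equality therefore holds in Theorem A(3) with $m=c$. For $-c^2<\nu<0$ we have $\lambda(a)<0<\kappa(a)$. This completes the proof of Theorem A.

In that range the hypothesis of [AC, Theorem 1.2] fails, while Theorem A gives
$$\|S(t)\|_e\le e^{-(\nu+c^2)t}\qquad(t\ge0).$$
Finally, Theorem B(c) with $K=0$ would imply $\lambda(a)\ge\delta$, since $D(A)$ is dense in $V$. So for $\nu<\delta\le\nu+c^2$ the change of scalar product cannot be avoided.
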